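\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\qp}{\mathbb{Q}_p}
\newcommand{\zp}{\mathbb{Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\Nb}{\overline{N}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\hQ}{\widehat{Q}}
\newcommand{\ct}{\mathbin{\widehat{\otimes}}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Tot}{\operatorname{Tot}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

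\title{The Derived Jacquet-Emerton Module Functor via a Mapping Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P=MN$ be a parabolic subgroup of a connected reductive group $G$ over $\qp$. We give a short proof of Lee's theorem that the Jacquet-Emerton functor $J_P$ extends to a $\delta$-functor taking admissible locally analytic $G$-representations to essentially admissible $M$-representations. The higher functors are defined by one formula in Lie algebra cohomology and computed by one functorial mapping cone. Emerton's finiteness theorem for $J_P$ is not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a connected reductive group over $\qp$ and a pair of opposite parabolic subgroups, and write $G$, $P=MN$ and $\overline P=M\Nb$ for their groups of $\qp$-points. To an essentially admissible locally analytic $G$-representation $V$, Emerton \cite{Jacquet1} attached the essentially admissible $M$-representation $J_P(V)=(V^{N_0})_{\fs}$, the finite slope part of the invariants under a compact open subgroup $N_0$ of $N$. Our purpose is to give a simpler proof of the following result of Lee \cite{Lee}.

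\begin{theorem}\label{thm:main}
There is a $\delta$-functor $H^\star J_P$ from admissible locally analytic $G$-representations to essentially admissible locally analytic $M$-representations with $H^0J_P=J_P$. It is given by \eqref{eq:def}, and in particular it vanishes in degrees above $\dim N$.
\end{theorem}

Lee resolves the duals of the spaces of analytic vectors of $V$ over a tower of coherent distribution algebras. Conjugation distorts these algebras, so his Hecke operators require a new flatness theorem and a comparison of several towers. The resolutions are not functorial and must be matched from one level to the next. Essential admissibility and the long exact sequence then each require an application of Emerton's finiteness criterion \cite[Prop.~3.2.24, Prop.~4.2.22]{Jacquet1}.

We avoid all of these steps. Let $z$ be a central element of $M$ contracting $N_0$, and let $\pi_z$ be its Hecke operator. Let $\cO$ be the ring of rigid analytic functions on $\mathbb G_m$, with coordinate $T$, and put $\tV=\cL_b(\cO,V)$. We take the finite slope part of Lie algebra cohomology in the form
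\begin{equation}\label{eq:def}
H^iJ_P(V)=\ker\bigl(T-\pi_z \,\big|\, H^i(\fn,\tV)^{N_0}\bigr).
\end{equation}
The action of $M$ is visible in this formula. We show that the dual of \eqref{eq:def} is the homology of the cone of $T-U$, where $U$ is a Hecke operator on the completed bar complex of $V'_b$. This cone is an exact functor of $V$, which gives the long exact sequence. For finiteness, the main observation is that with Banach coefficients the completed bar complex has the same homology as the algebraic one. The latter is homotopy equivalent to a complex on which $U$ is compact. It then suffices to know that $1-fg$ and $1-gf$ have isomorphic kernels and cokernels.

Several of the ideas are borrowed. That $\pi_z$ improves analyticity along $\Nb$, and that one element $z$ suffices, are the basis of \cite{Jacquet1}. Finite free resolutions over distribution algebras, and taking finite slope parts before homology, are used in \cite{Lee}. Transporting a Hecke operator to a finite free complex to make it compact is the method of overconvergent cohomology \cite{AS,Urban,Hansen}, and the estimate in Lemma~\ref{lem:contract} is that of Johansson and Newton \cite{JN}. Koszul complexes of Hecke operators appear in the work of Kohlhaase and Schraen \cite{KS} and, in affinoid families, of Tarrach \cite{Tarrach}. Lemma~\ref{lem:lie} is a form of a comparison in \cite{Kohlhaase}, and results akin to Lemma~\ref{lem:complete} can be found in \cite{Bode}. For a Borel subgroup and complexes of admissible Banach representations, Fu \cite{Fu} constructed derived Jacquet modules using Emerton's criterion; see also \cite{McDonald}.

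Lee describes his functor in two ways. He defines it through Hausdorff completions of homology groups, and he obtains the long exact sequence from a second description as the homology of a finite slope complex. Formula \eqref{eq:def} realizes the second description. We prove that the first is a quotient of it, hence also essentially admissible, and that the two agree when $H^i(\fn,V)^{N_0}$ is Hausdorff. We do not prove that they always agree. That assertion, \cite[Prop.~4.2]{Lee}, rests on a density statement which we could not verify (Remark~\ref{rem:density}). Our proof of Theorem~\ref{thm:main} does not need it.

\textit{The arrangement of the paper.} Section 2 lists the results we quote and introduces the coefficient modules. Section 3 defines the functors and the complexes that compute them. Theorem~\ref{thm:main} is proved in Section 4. Section 5 makes the comparison with \cite{Lee}.

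\textit{Notation and conventions.} Coefficients lie in a finite extension $K$ of $\qp$, and unadorned tensor products are over $K$. We write $S'_b$ for the strong dual of $S$, and $\cL_b$ for continuous linear maps with the strong topology. The centre of $M$ is $Z_M$, the Lie algebra of $N$ is $\fn$, and $D(\cdot)$ denotes locally analytic distributions. The category of locally analytic $G$-representations of compact type is $\Rep_{\mathrm{la.c}}(G)$. Homology groups carry the subquotient topology, and $\hH_i$ is the largest Hausdorff quotient of $H_i$.

\section{Preliminaries and Distribution Modules}

\subsection{Quoted results}
We use the following foundational facts.

\smallskip
(A) \emph{Functional analysis} (\cite{NFA}, \cite[\S1]{ST02}, \cite[\S1.1]{analytic}, \cite[\S2]{BH}). Strong duality is an exact anti-equivalence between nuclear Fr\'echet spaces and spaces of compact type, and it takes $S_1\ct S_2$ to $\cL_b(S_1,(S_2)'_b)$. Both classes are stable under closed subspaces and Hausdorff quotients. On Fr\'echet spaces, $\ct$ is exact and commutes with countable projective limits. Closed subspaces of $K$-Banach spaces are complemented. The open mapping and closed graph theorems hold for Fr\'echet spaces and for spaces of compact type.

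In particular, a continuous quasi-isomorphism $C\to C^*$ of complexes of either kind induces homeomorphisms on homology, since the surjection $Z_i(C)\oplus C^*_{i+1}\to Z_i(C^*)$ onto the cycles is open.

\smallskip
(B) \emph{Mittag-Leffler} (\cite[$0_{\mathrm{III}}$, \S13.2]{EGA}). A projective sequence of Fr\'echet spaces with dense transition maps has $\varprojlim^1=0$, and its limit has dense image in each term. Hence, if $C=\varprojlim C^n$ is a limit of complexes of this kind, then
\[
0\to\varprojlim\nolimits^1H_{i+1}(C^n)\to H_i(C)\to\varprojlim H_i(C^n)\to0
\]
is exact. Applying the same fact to the closures of the boundaries gives $\hH_i(C)=\varprojlim\hH_i(C^n)$.

\smallskip
(C) \emph{Coadmissible modules} (\cite[\S\S2--3]{ST03}). A finitely generated module over a noetherian Banach algebra has a unique Banach module topology, and all its submodules are closed. A Fr\'echet-Stein algebra is a limit $R=\varprojlim R_n$ of noetherian Banach algebras along flat maps with dense image. A coadmissible module is a limit $E=\varprojlim E_n$ of finitely generated $R_n$-modules with $R_n\otimes_{R_{n+1}}E_{n+1}=E_n$, given the limit topology. In this situation $R_n$ is flat over $R$, we have $E_n=R_n\otimes_RE$, the image of $E$ in $E_n$ is dense, and $\varprojlim^1E_n=0$. Closed submodules of $E$ are coadmissible.

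\smallskip
(D) \emph{Essential admissibility} (\cite[\S\S5.3, 6.4]{analytic}). Let $M_0\subset M$ be a compact open subgroup, and let $\cO_Z$ be the ring of rigid analytic functions on the character variety of $Z_M$. It contains $K[Z_M]$ as a dense subring. The algebras
\[
A=\cO\ct D(M_0)\qquad\text{and}\qquad B=\cO_Z\ct D(M_0)
\]
are Fr\'echet-Stein. Suppose that $J\in\Rep_{\mathrm{la.c}}(M)$ is the union of an increasing sequence of continuously embedded $Z_M$-stable Banach spaces. Then the actions of $Z_M$ on $J$ and $J'_b$ extend to separately continuous actions of $\cO_Z$ \cite[Prop.~6.4.7]{analytic}. Such a $J$ is called essentially admissible if $J'_b$ is coadmissible over $B$.

\subsection{Subgroups and their distribution algebras}
Choose a $\qp$-rational cocharacter $\lambda$ of the centre of the Levi subgroup whose weights on $\fn$ are positive, and put $z=\lambda(p)$. Let $\fh\subset\operatorname{Lie}G$ be a direct sum of $\zp$-lattices in the weight spaces of $\lambda$. After scaling $\fh$ by a power of $p$, the set $H=\exp\fh$ is a uniform open subgroup of $G$ \cite[Ch.~4, 9]{DDMS}. It is the product $N_0M_0\Nb_0$ of its intersections with $N$, $M$ and $\Nb$, which are uniform as well. By construction $zN_0z^{-1}\subset N_0$, and $z^{-1}\Nb_0z$ consists of $p$-th powers of elements of $\Nb_0$. Put
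\[
H^+=H\cap zHz^{-1}=(zN_0z^{-1})M_0\Nb_0,\qquad D=D(H),\qquad D^+=D(H^+).
\]
For $\mu\in D^+$ write $\mu^z=z^{-1}\mu z\in D$. Fix a set $\Sigma$ of representatives for $N_0/zN_0z^{-1}=H/H^+$.

Exponentiate bases of the $N$-, $M$- and $\Nb$-parts of $\fh$, in this order, to get elements $h_1,\dots,h_d$ of $H$. Put $b^\gamma=(h_1-1)^{\gamma_1}\cdots(h_d-1)^{\gamma_d}$. For $s\ge1$ let $r_s=p^{-1/p^s}$, and let $D_s$ be the completion of $D$ for the norm
\[
\Bigl\|\sum a_\gamma b^\gamma\Bigr\|_s=\sup|a_\gamma|\,r_s^{|\gamma|}.
\]
These norms are submultiplicative, $\|h-1\|_s\le r_s$ for all $h\in H$, and $D=\varprojlim D_s$ is a Fr\'echet-Stein presentation \cite[\S4]{ST03}. Defining the completions for the three subgroups in the same way, we have $D_s=D_s(N_0)\ct D_s(M_0)\ct D_s(\Nb_0)$ as Banach spaces. Recall that $V$ is admissible if $V'_b$ is coadmissible over $D$.

\subsection{Coefficient modules}
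Fix a Fr\'echet-Stein presentation $A=\varprojlim A_n$. Choose a strictly increasing sequence $s(n)$ such that $D(M_0)\to A_n$ extends continuously to $D_{s(n)}(M_0)$. The Hausdorff coinvariants of $D$ and $D_s$ for left multiplication by $N_0$ are
\[
W_\infty=D(N_0\backslash H)=D(M_0)\ct D(\Nb_0),\qquad W_s=D_s(M_0)\ct D_s(\Nb_0).
\]
Since $M_0$ normalizes $N_0$, the space $W_s$ is a $(D_s(M_0),D_s)$-bimodule. For $s\ge s(n)$ we obtain a Banach $(A_n,D_s)$-bimodule
\[
W_{n,s}=A_n\ct_{D_s(M_0)}W_s=A_n\ct D_s(\Nb_0),
\]
and $\cO\ct W_\infty=\varprojlim W_{n,s(n)}$ with dense transition maps.

Call a $K$-linear map $c$ between right $D$-modules \emph{twisted} if $c(w\mu)=c(w)\mu^z$ for $\mu\in D^+$. The map $Ng\mapsto Nz^{-1}gz$ preserves the subset $N_0\backslash H$ of $N\backslash G$. It therefore induces a twisted endomorphism $c$ of $W_\infty$, which is the identity on $D(M_0)$ and conjugation on $D(\Nb_0)$.

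Call a map of Banach $A_n$-modules \emph{compact} if it is a norm limit of maps that factor, continuously and $A_n$-linearly, through finite free modules. This property survives sums and composition with continuous $A_n$-linear maps.

\begin{lemma}\label{lem:contract}
The map $c$ induces continuous twisted maps $W_s\to W_{s+1}$ and $W_{n,s}\to W_{n,s+1}$, and the latter is $A_n$-linear. Composing with the transition maps gives endomorphisms of $W_s$ and $W_{n,s}$, again denoted by $c$. The endomorphism $c$ of $W_{n,s}$ is compact.
\end{lemma}

\begin{proof}
If $h_j\in\Nb_0$, then $z^{-1}h_jz=g^p$ with $g\in\Nb_0$. The binomial theorem gives
\[
\|g^p-1\|_{s+1}\le\max\bigl(r_{s+1}/p,\ r_{s+1}^p\bigr)=r_s.
\]
So conjugation extends to a map $D_s(\Nb_0)\to D_{s+1}(\Nb_0)$ of norm at most one. The resulting maps are twisted by density. Since $r_s<r_{s+1}$, the transition map $D_{s+1}(\Nb_0)\to D_s(\Nb_0)$ is the norm limit of its truncations to finitely many monomials.
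\end{proof}

\section{The Derived Jacquet-Emerton Module}

\subsection{Definition of the functors}\label{sec:def}
The monoid $M^+=\{m\in M: mN_0m^{-1}\subset N_0\}$ acts on the $N_0$-invariants of any $P$-representation by the Hecke operators
\[
\pi_m=\frac1{[N_0:mN_0m^{-1}]}\sum_{\nu\in N_0/mN_0m^{-1}}\nu m.
\]
If $M^+$ acts by continuous operators on a space $S$ of compact type, then $S_{\fs}$ is the space of $(Z_M\cap M^+)$-equivariant maps in $\cL_b(\cO_Z,S)$. Emerton's $J_P(V)$ is $(V^{N_0})_{\fs}$, with the unique action of $M$ extending that of $M^+$.

The ring $\cO$ consists of the series $\sum_{k\in\mathbb Z}a_kT^k$ whose coefficients decay faster than any exponential as $|k|\to\infty$. We map $\cO$ to $\cO_Z$ by $T\mapsto z$. For $V\in\Rep_{\mathrm{la.c}}(G)$, the space $\tV=\cL_b(\cO,V)$ is dual to $\cO\ct V'_b$. It lies in $\Rep_{\mathrm{la.c}}(G)$, and $T$ acts on it as a $G$-automorphism.

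\begin{definition}\label{def:main}
For admissible $V$, define $H^iJ_P(V)$ by \eqref{eq:def}. Let $Z^i_{\fs}\subset\bigwedge^i\fn^*\otimes\tV$ be the space of cocycles whose class lies in $H^iJ_P(V)$. Give $Z^i_{\fs}$ the compact type topology for which this inclusion is continuous, and give $H^iJ_P(V)$ the quotient topology.
\end{definition}

By the closed graph theorem there is at most one such topology on $Z^i_{\fs}$, and Proposition~\ref{prop:dual} will show that there is one. The operators $T^{\pm1}$ and $\pi_m$, and the maps induced by morphisms in $V$, lift to continuous maps on cochains which respect $Z^i_{\fs}$. By the closed graph theorem again, they are continuous on $H^iJ_P(V)$. There $\pi_z=T$ is invertible, and $M=\bigcup_kM^+z^{-k}$. So the action of $M^+$ extends uniquely to an action of $M$ by continuous operators.

\subsection{The bar complex and its Hecke operator}
Let $V\in\Rep_{\mathrm{la.c}}(G)$, and let $X=V'_b$ with the contragredient action. Let $L\to X$ be the \emph{algebraic} bar resolution:
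\[
L_{-1}=X,\qquad L_j=D\otimes L_{j-1},\qquad d(\mu\otimes\ell)=\mu\ell-\mu\otimes d\ell,
\]
where $d=0$ on $X$. It is a resolution by free $D$-modules, with $K$-linear contraction $\ell\mapsto1\otimes\ell$.

We lift the operator $z^{-1}$ from $X$ to $L$. Put $\zeta=z^{-1}$ on $X$. Using $D=\bigoplus_{\nu\in\Sigma}D^+\nu^{-1}$, define inductively
\[
\zeta(\mu\nu^{-1}\otimes\ell)=\mu^z\otimes\zeta d(\nu^{-1}\otimes\ell)\qquad(\mu\in D^+,\ \nu\in\Sigma).
\]
Then $\zeta(\mu\ell)=\mu^z\zeta(\ell)$ for $\mu\in D^+$, and $d\zeta=\zeta d$ by induction. The map $\zeta$ is natural in $V$ and continuous for the projective tensor topology.

For a right $D$-module $W$, put $C(W)=W\otimes_DL$, so that $C(W)_j=W\otimes D^{\otimes j}\otimes X$ for $j\ge0$. A twisted map $c:W\to W^*$ induces a chain map
\begin{equation}\label{eq:U}
U:C(W)\to C(W^*),\qquad U(w\otimes\ell)=\frac1{|\Sigma|}\sum_{\nu\in\Sigma}c(w\nu)\otimes\zeta(\nu^{-1}\ell).
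\end{equation}
It is well defined because, up to the scalar, it is the transfer $W\otimes_DL\to W\otimes_{D^+}L$ followed by $c\otimes\zeta$. If $W$ is a Fr\'echet module, let $\hC(W)$ be the termwise completion of $C(W)$. When $c$ is continuous, $U$ extends to the completions.

\subsection{Homology of the bar complex}
Put $Y=\hC(W_\infty)$. This is a complex of nuclear Fr\'echet $D(M_0)$-modules with an endomorphism $U$.

\begin{lemma}\label{lem:lie}
For $V\in\Rep_{\mathrm{la.c}}(G)$ there is a natural $M_0$-equivariant homeomorphism $H^i(Y'_b)\cong H^i(\fn,V)^{N_0}$, under which the transpose of $U$ becomes $\pi_z$.
\end{lemma}

\begin{proof}
Let $I^\bullet$ be the dual of the completion of $L$. It resolves $V$, since the contraction is continuous, and $Y'_b=(I^\bullet)^{N_0}$. We have $I^j=C^{\mathrm{la}}(H^{j+1},V)$, with $H$ acting by left translation in the first variable. As an $N_0$-representation, $I^j$ is thus $C^{\mathrm{la}}(N_0,S)$ for a space $S$ of compact type. So $\bigwedge^\bullet\fn^*\otimes I^j$ is the locally analytic de Rham complex of $N_0$ with values in $S$. It is exact in positive degrees by the Poincar\'e lemma, because a convergent power series with Banach coefficients can be integrated on a smaller polydisc. We obtain continuous quasi-isomorphisms
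\begin{equation}\label{eq:zigzag}
(I^\bullet)^{\fn}\longrightarrow\Tot\bigl(\textstyle\bigwedge^\bullet\fn^*\otimes I^\bullet\bigr)\longleftarrow\bigwedge^\bullet\fn^*\otimes V.
\end{equation}

The transpose $\zeta^t$ extends the action of $z$ on $V$, and $h\zeta^t=\zeta^t(z^{-1}hz)$ for $h\in H^+$. Hence $N_0M_0$ and $\zeta^t$ act compatibly on the three complexes. By \eqref{eq:U}, the transpose of $U$ is $|\Sigma|^{-1}\sum\nu\zeta^t$, which corresponds to $\pi_z$.

Finally, $N_0$ acts smoothly on $(I^\bullet)^{\fn}$. Averaging is a projection onto $(I^\bullet)^{N_0}$, and it is continuous by Banach--Steinhaus. So $H^i(Y'_b)$ is the topological subspace of $N_0$-invariants in $H^i((I^\bullet)^{\fn})$. Now apply (A) to \eqref{eq:zigzag}.
\end{proof}

From now on $V$ is admissible. The finitely generated $D_s$-module $X_s=D_s\otimes_DX$ has a resolution $F^s$ by finite free modules. Since $D_s$ is flat over $D$, the complex $D_s\otimes_DL$ is another free resolution of $X_s$. Fix mutually inverse $D_s$-linear homotopy equivalences
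\[
\alpha:F^s\to D_s\otimes_DL,\qquad\beta:D_s\otimes_DL\to F^s.
\]
They induce homotopy equivalences between $W\otimes_{D_s}F^s$ and $C(W)$, naturally in the right $D_s$-module $W$.

\begin{lemma}\label{lem:complete}
If $W$ is a Banach right $D_s$-module, then $C(W)\to\hC(W)$ is a quasi-isomorphism, and $\hH_i(\hC(W))$ is a Banach space.
\end{lemma}

\begin{proof}
For $t\ge s$, let $L^t$ be the completed bar resolution of $X_t$ over $D_t$, with terms $D_t^{\ct(j+1)}\ct X_t$. Both $F^t$ and $L^t$ have terms of the form $D_t\ct S$ with $S$ Banach. Both resolutions have continuous $K$-linear contractions; for $F^t$ this holds because closed subspaces are complemented. The usual comparison of resolutions therefore shows that the composite
\[
F^t\xrightarrow{\ \alpha\ }D_t\otimes_DL\longrightarrow L^t
\]
is a homotopy equivalence, with continuous $D_t$-linear inverse and homotopies. It remains one after applying $W\ct_{D_t}(\cdot)$. Hence $C(W)\to W\ct_{D_t}L^t$ is a quasi-isomorphism for every $t\ge s$.

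Now $\hC(W)=\varprojlim_tW\ct_{D_t}L^t$ with dense transition maps, and the homology of this system is constant. So (B) gives the first claim. The second follows from (A), applied to the continuous quasi-isomorphism $W\otimes_{D_s}F^s\to\hC(W)$.
\end{proof}

\section{Properties of the Functors}

For $W=W_{n,s}$ or $\cO\ct W_\infty$, let $Q(W)$ and $\hQ(W)$ be the cones of $T-U$ on $C(W)$ and $\hC(W)$. Write $\hQ=\hQ(\cO\ct W_\infty)$. Explicitly,
\[
\hQ_i=(\cO\ct Y_i)\oplus(\cO\ct Y_{i-1}),\qquad d(x,y)=(dx+(T-U)y,\,-dy).
\]
This is a complex of nuclear Fr\'echet $A$-modules. Put $E_i=H_i(\hQ)$.

\subsection{Finiteness}

\begin{proposition}\label{prop:finite}
With its subquotient topology, $E_i$ is a coadmissible $A$-module. In particular it is Hausdorff.
\end{proposition}

\begin{proof}
We use two elementary observations.
\begin{enumerate}
\item[(i)] Given maps $f:S\to S^*$ and $g:S^*\to S$, the map $g$ identifies the kernel and cokernel of $1-fg$ with those of $1-gf$. The inverse is induced by $f$.
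\item[(ii)] For a chain map $\theta$, there is a natural long exact sequence
\[
\cdots\to H_{i-1}(\ker\theta)\to H_i(\operatorname{Cone}\theta)\to H_i(\operatorname{coker}\theta)\to H_{i-2}(\ker\theta)\to\cdots.
\]
\end{enumerate}

\emph{Step 1: $H_i(Q(W_{n,s}))$ is finitely generated over $A_n$.}
Let $u=\beta U\alpha$, acting on $W_{n,s}\otimes_{D_s}F^s$. A homotopy $\alpha\beta\simeq1$ gives a homotopy $\alpha u\simeq U\alpha$. Hence there is an $A_n$-linear quasi-isomorphism
\begin{equation}\label{eq:cone}
\operatorname{Cone}(T-u)\longrightarrow Q(W_{n,s}),
\end{equation}
compatible with change of $n$. Fix a degree $j$, and let $S=W_{n,s}\otimes_{D_s}F^s_j$, a finite sum of copies of $W_{n,s}$. If $e$ is a basis vector of $F^s_j$, then $\alpha(e)=\sum_k\mu_k\otimes\ell_k$ is a finite sum, and
\[
u(w\otimes e)=\frac1{|\Sigma|}\sum_{k,\nu}c(w\mu_k\nu)\otimes\beta\bigl(1\otimes\zeta(\nu^{-1}\ell_k)\bigr).
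\]
So the matrix entries of $u$ are finite sums of maps $w\mapsto c(w\mu)\mu'$ with $\mu,\mu'\in D_s$. By Lemma~\ref{lem:contract}, $u$ is compact on $S$. As $T$ is a central unit of $A_n$, we can write $T^{-1}u=\varepsilon+f_0g$. Here $\|\varepsilon\|<1$, and $g:S\to A_n^l$ and $f_0:A_n^l\to S$ are continuous and $A_n$-linear. With $f=(1-\varepsilon)^{-1}f_0$ we get
\begin{equation}\label{eq:factor}
T-u=T(1-\varepsilon)(1-fg).
\end{equation}
By (i), the kernel and cokernel of $T-u$ on $S$ are isomorphic to those of $1-gf$ on $A_n^l$. They are finitely generated because $A_n$ is noetherian. Now apply (ii).

\emph{Step 2: $A_m\otimes_{A_n}H_i(Q(W_{n,s}))=H_i(Q(W_{m,s}))$ for $m\le n$.}
The factorization \eqref{eq:factor}, with $1-\varepsilon$ invertible, persists on both sides of the natural map
\[
A_m\otimes_{A_n}S\longrightarrow A_m\ct_{A_n}S=W_{m,s}\otimes_{D_s}F^s_j.
\]
On both sides, (i) identifies the kernel and cokernel of $T-u$ with those of $1-gf$ on $A_m^l$. By (ii), the map induces a quasi-isomorphism of cones. The claim follows because $A_m$ is flat over $A_n$.

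\emph{Step 3: $Q(W_{n,s+1})\to Q(W_{n,s})$ is a quasi-isomorphism.}
Let $g:C(W_{n,s+1})\to C(W_{n,s})$ be the transition map. Let $f$ be $T^{-1}$ times the map \eqref{eq:U} attached to $c:W_{n,s}\to W_{n,s+1}$. Then $fg$ and $gf$ are the operators $T^{-1}U$ on the two complexes. Apply (i) and (ii).

\emph{Step 4: passage to the limit.}
Put $E_{i,n}=H_i(\hQ(W_{n,s(n)}))$. By Lemma~\ref{lem:complete}, this equals $H_i(Q(W_{n,s(n)}))$. By Steps 1--3, it is finitely generated over $A_n$, and $A_n\otimes_{A_{n+1}}E_{i,n+1}=E_{i,n}$. We have $\hQ=\varprojlim\hQ(W_{n,s(n)})$ with dense transition maps. So (B) and (C) show that $E_i\to\varprojlim E_{i,n}$ is a continuous bijection onto a coadmissible module.

It remains to check the topologies. Choosing cycles that generate $E_{i,n}$ gives a continuous, hence open, surjection from $\hQ(W_{n,s(n)})_{i+1}\oplus A_n^k$ onto the $i$-cycles. Thus $E_{i,n}$ is a topological quotient of $A_n^k$, so it carries its Banach topology. Therefore $E_i$ is Hausdorff, hence Fr\'echet, and the bijection is a homeomorphism.
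\end{proof}

\subsection{Essential admissibility}

\begin{proposition}\label{prop:dual}
The topology in Definition~\ref{def:main} exists. There is a natural topological isomorphism $(E_i)'_b\cong H^iJ_P(V)$, commuting with $M_0$ and $T$.
\end{proposition}

\begin{proof}
The differentials of $\hQ$ have closed image by Proposition~\ref{prop:finite}, so $H^i(\hQ'_b)=(E_i)'_b$. Replacing $V$ by $\tV$ replaces $Y$ by $\cO\ct Y$. By Lemma~\ref{lem:lie}, the long exact sequence of the cone reads
\[
H^{i-1}(\fn,\tV)^{N_0}\xrightarrow{\ \partial\ }(E_i)'_b\longrightarrow H^i(\fn,\tV)^{N_0}\xrightarrow{\ T-\pi_z\ }H^i(\fn,\tV)^{N_0}.
\]
Here $\partial$ sends a cocycle $\phi\in(\cO\ct Y_{i-1})'_b$ to the functional $(x,y)\mapsto\phi(y)$. To prove that $\partial=0$, it suffices to show that $y$ is a limit of boundaries whenever $(x,y)$ is a cycle.

Write $y=\sum_kT^ky_k$. Each $y_k$ is a cycle of $Y$. Since $(T-U)y$ is a boundary, the classes of the $y_k$ satisfy $[y_k]=U[y_{k+1}]$. By Lemma~\ref{lem:complete}, $\hH_{i-1}(\hC(W_s))$ is a Banach space, and $U$ acts continuously on it. In this space,
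\[
\|[y_k]\|\le\|U\|^m\,\|[y_{k+m}]\|\longrightarrow0\qquad(m\to\infty),
\]
because the coefficients of $y$ decay faster than any exponential. So $[y_k]$ vanishes in $\varprojlim_s\hH_{i-1}(\hC(W_s))$, which is $\hH_{i-1}(Y)$ by (B). Thus each $y_k$, and therefore $y$, is a limit of boundaries. This proves that $(E_i)'_b\to H^iJ_P(V)$ is bijective.

For the topology, use \eqref{eq:zigzag} for $\tV$. Let $\Gamma$ be the space of triples $(e,\phi,\psi)$, where $e$ is an $i$-cocycle of $\hQ'_b$, $\phi$ is an $i$-cocycle of $\bigwedge^\bullet\fn^*\otimes\tV$, and $\psi\in\Tot^{i-1}$ is such that the images of $e$ and $\phi$ in $\Tot^i$ differ by $d\psi$. These conditions are closed, so $\Gamma$ is of compact type. The second projection has closed kernel and image $Z^i_{\fs}$, so it gives $Z^i_{\fs}$ the required topology. The first projection maps $\Gamma$ onto the cocycles of $\hQ'_b$, so it is open. Hence $H^iJ_P(V)$ and $(E_i)'_b$ both carry the quotient topology from $\Gamma$.
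\end{proof}

Since $E_i$ is a nuclear Fr\'echet $D(M_0)$-module, the action of $M_0$ on $H^iJ_P(V)$ is locally analytic \cite[\S3]{ST02}. So $H^iJ_P(V)\in\Rep_{\mathrm{la.c}}(M)$. The next lemma passes from the element $z$ to the whole centre.

\begin{lemma}\label{lem:centre}
Let $J\in\Rep_{\mathrm{la.c}}(M)$. Suppose that $E=J'_b$ is a coadmissible $A$-module, with $T$ acting as the transpose of $z$.
\begin{enumerate}
\item The representation $J$ is essentially admissible.
\item Suppose also that $J=\ker(T-z\mid\cL_b(\cO,S))$, where $M^+$ acts by continuous operators on the compact type space $S$. Then restriction $S_{\fs}\to J$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $Z_M$ acts $A$-linearly on $E$, hence on each $E_n=A_n\otimes_AE$. So $J$ is the union of the $Z_M$-stable Banach spaces $(E_n)'_b$. By (D), $E$ is a topological $B$-module, and by density this structure extends that over $A$.

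Write $B=\varprojlim B_m$ and $E^{(m)}=B_m\otimes_BE$. Given $m$, the map $A\to B_m$ factors through some $A_n$. Then $E^{(m)}$ is a quotient of $B_m\otimes_{A_n}E_n$, so it is finitely generated and receives a continuous map from $E_n$. Conversely, $B$ acts continuously on each $E_n$, as one checks on finitely many generators coming from $E$. This action factors through some $B_m$, giving a continuous map $E^{(m)}\to E_n$. All these maps are compatible, since $E$ is dense in each term. Hence $E=\varprojlim E^{(m)}$ is coadmissible over $B$.

(2) By (1), $\cO_Z$ acts on $J$. For $x\in J$, the map $a\mapsto(ax)(1)$ is an element of $S_{\fs}$ restricting to $x$. If $\phi\in S_{\fs}$ restricts to zero and $t\in Z_M$, choose $k$ with $tz^k\in M^+$. Then $\phi(t)=(tz^k)\phi(z^{-k})=0$, so $\phi=0$ by density. Thus restriction is a continuous bijection between spaces of compact type.
\end{proof}

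\subsection{The long exact sequence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:finite} and~\ref{prop:dual} and Lemma~\ref{lem:centre}(1), each $H^iJ_P(V)$ is essentially admissible. Lemma~\ref{lem:centre}(2), with $S=V^{N_0}$, gives a natural isomorphism $H^0J_P(V)\cong J_P(V)$. It commutes with $M^+$, hence with $M$.

Let $0\to V_1\to V_2\to V_3\to0$ be an exact sequence of admissible representations. Each term of $\hQ$ is the completed tensor product of $V'_b$ with a fixed Fr\'echet space. So $\hQ'_b$ is an exact functor of $V$, and we obtain a natural long exact sequence of continuous maps
\[
0\to H^0J_P(V_1)\to H^0J_P(V_2)\to H^0J_P(V_3)\to H^1J_P(V_1)\to\cdots.
\]
The isomorphism of Proposition~\ref{prop:dual} is induced by the natural maps $\hQ'_b\to\Tot\leftarrow\bigwedge^\bullet\fn^*\otimes\tV$, and all three complexes are exact functors of $V$. Hence the connecting maps above are restrictions of the connecting maps $H^i(\fn,\tV_3)\to H^{i+1}(\fn,\tV_1)$. These are $P$-equivariant, so their restrictions commute with every $\pi_m$, and therefore with $M$.
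\end{proof}

\section{Comparison with Lee's Construction}

In the notation of \cite{Lee}, take $H_0=H$ and let $\Lambda_n=D(H_0,\mathbb H_n^\circ)$. These algebras are flat over $D$, and the projective systems $(\Lambda_n)$ and $(D_s)$ are interleaved (\cite[\S\S1.2, 5.3]{analytic}, \cite[App.~A]{Jacquet2}). Lee takes a finite free resolution $P_n$ of $\Lambda_n\otimes_DX$. His Hecke operator $u$ on $(P_n)_{N_0}$ is a transfer followed by conjugation, as in \eqref{eq:U}.

His long exact sequence \cite[\S4.2]{Lee} is obtained for the modules
\[
\varprojlim_nH_i\bigl(\cO_n\ct_{K[u]}(P_n)_{N_0}\bigr),
\]
where the $\cO_n$ are rings of functions on annuli exhausting $\mathbb G_m$. We read this tensor product in the derived sense, as the cone of $T-u$. As in \eqref{eq:cone}, that cone is quasi-isomorphic to $Q(\cO_n\ct(\Lambda_n)_{N_0})$. These coefficient modules are interleaved with the $W_{n,s(n)}$, compatibly with $c$. So the limit is $E_i=H^iJ_P(V)'_b$.

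His definition \cite[\S3.4]{Lee} is instead the finite slope part of the dual of $\varprojlim_n\hH_i((P_n)_{N_0})$. The resolutions $P_n$ and $F^s$ are interleaved up to continuous homotopy. By Lemma~\ref{lem:complete} and (B), this limit is therefore $\varprojlim_s\hH_i(\hC(W_s))=\hH_i(Y)$. By Lemma~\ref{lem:lie}, its dual is the largest Hausdorff quotient $S^i$ of $H^i(\fn,V)^{N_0}$. So this description gives $(S^i)_{\fs}$.

\begin{proposition}\label{prop:compare}
The representation $(S^i)_{\fs}$ is essentially admissible, and there is a natural surjection $H^iJ_P(V)\to(S^i)_{\fs}$. It is an isomorphism if $H^i(\fn,V)^{N_0}$ is Hausdorff, or if $H^iJ_P(V)$ is finite-dimensional.
\end{proposition}

\begin{proof}
Let $\overline E$ be the cokernel of $T-U$ on $H_i(\cO\ct Y)$. The cone gives an exact sequence
\begin{equation}\label{eq:defect}
0\to\overline E\to E_i\to H_{i-1}(\cO\ct Y),
\end{equation}
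whose last map is $(x,y)\mapsto[y]$. Since $E_i$ is Hausdorff, $\overline E$ is a Fr\'echet $A$-module. It is therefore the Hausdorff cokernel of $T-U$ on $\hH_i(\cO\ct Y)=\cO\ct\hH_i(Y)$, and its dual is $\ker(T-\pi_z\mid\cL_b(\cO,S^i))$. We show that $\overline E\to E_i$ is a topological embedding. Then $\overline E$ is closed, hence coadmissible, and the first sentence of the proposition follows from Lemma~\ref{lem:centre}.

Let $\Omega\subset\overline E$ be an open lattice. Choose $n$ and an open lattice $\Omega'$ such that $a\Omega'\subset\Omega$ whenever $a\in A$ has norm at most one in $A_n$. Choose $x_1,\dots,x_k\in\Omega'$ generating the $A_n$-submodule of $E_{i,n}$ spanned by $\overline E$. If $x\in\overline E$ has small enough image in $E_{i,n}$, then $x+\sum a_jx_j=0$ there, for some $a_j\in A_n$ of norm at most one. The map $A\to A_n$ is flat with dense image. So there are relations $a_0'x+\sum a_j'x_j=0$ in $E_i$, with coefficients in $A$ arbitrarily close to $(1,a_1,\dots,a_k)$ in $A_n$. For a close enough one, $x=(1-a_0')x-\sum a_j'x_j$ lies in $\Omega$, as required.

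If $H^i(Y'_b)$ is Hausdorff, then by duality so is $H_{i-1}(Y)$, and hence so is $H_{i-1}(\cO\ct Y)$. The last map of \eqref{eq:defect} then vanishes, since $y$ is a limit of boundaries by the proof of Proposition~\ref{prop:dual}. Finally, multiplication by a nonzero polynomial has a continuous $K$-linear left inverse on $\cO$. So $H_{i-1}(\cO\ct Y)$ is torsion-free over $K[T]$, and that map also vanishes when $E_i$ is finite-dimensional.
\end{proof}

\begin{remark}\label{rem:density}
The proof of \cite[Prop.~4.2]{Lee} identifies the two descriptions in general. It states, without further argument, that the cycles of $\cO_n\otimes_{K[u]}(P_n)_{N_0}$ are dense in those of the completed complex. This does not follow from the flatness of $\cO_n$ over $K[u]$ alone. For example, let $u$ be the backward shift on the space $c_0$ of null sequences, and consider the inclusion of the eigenline spanned by $(1,p,p^2,\dots)$. The vectors killed by powers of $u$ are dense in $c_0$. So for large $n$, the functor $\cO_n\ct_{K[u]}(\cdot)$ turns this inclusion into the map $K\to0$. The example does not come from a representation, and we do not know whether the surjection of Proposition~\ref{prop:compare} can have a nonzero kernel.
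\end{remark}

\end{document}
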